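\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=red,citecolor=purple]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\red}{\mathrm{red}}

\begin{document}
\title[Quasi-Gorenstein finite covers from $z^n-z=u$]
{Quasi-Gorenstein (normal) finite covers from the equation $z^n-z=u$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of Tavanfar's theorem that complete local
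normal domains, and normal projective varieties over any field, have normal
quasi-Gorenstein finite covers. The cover is obtained by adjoining, once or
twice, a root of an equation $z^n-z=u$ in which $u$ has prescribed poles. It is
generically separable in both settings, and a double cover suffices in the case
of residual characteristic two.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many arguments about a normal singularity become easier when its canonical
divisor is Cartier, and one would like to reach this situation by a finite
extension. By a \emph{finite cover} of a normal integral scheme $X$ we mean a
finite surjective morphism $Y\to X$ with $Y$ normal and integral. It is a
\emph{quasi-Gorenstein finite cover} if the canonical divisor $K_Y$ is Cartier.
For complete local domains, the existence of such covers was asked for in
\cite[Problem 2]{ShimomotoTavanfar}.

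Away from residual characteristic $2$, the standard construction is due to
Kawamata \cite{Kawamata}. We recall it in the form which
\cite[Theorem 1.1]{Tavanfar} attributes to Koll\'ar and Schwede.

\begin{theorem}[Kawamata]\label{TheoremKawamata}
Let $X$ be a normal integral Noetherian scheme with a canonical divisor $K_X$,
and assume that $2$ is invertible on $X$. If $H$ is a Cartier divisor and
$2(H-K_X)$ is linearly equivalent to a nonzero reduced effective divisor, then
$\cO_X\oplus\cO_X(K_X-H)$ is the algebra of a quasi-Gorenstein finite cover of
$X$.
\end{theorem}

A second route, due to Griffith \cite{Griffith}, passes to a Galois closure over
a Noether normalization, which is $\mathbb{Q}$-Gorenstein, and then to its
canonical cover. It requires the index to be prime to the residual
characteristic. The restrictions on the characteristic were removed by Tavanfar.

\begin{theorem}[{\cite[Theorems 2.5 and 3.6]{Tavanfar}}]\label{TheoremMain}
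\leavevmode
\begin{enumerate}
\item[(i)] Every complete Noetherian local normal domain has a generically
separable quasi-Gorenstein finite cover.
\item[(ii)] Every normal projective variety over a field has a quasi-Gorenstein
finite cover.
\end{enumerate}
\end{theorem}

The proof in \cite{Tavanfar} starts with Griffith's reduction to the
$\mathbb{Q}$-Gorenstein case. It then cuts the anticanonical algebra by a
general hypersurface, using Bertini theorems for normality such as those of
\cite{Flenner,OchiaiShimomoto}. Finite fields call for a base change and a
descent, and the projective case also uses Castelnuovo--Mumford regularity.

In this paper we prove Theorem \ref{TheoremMain} without any of these steps, and
we treat (i) and (ii) by the same argument. Given a Weil divisor $L$, we choose
an effective divisor $A$ with $A-L$ Cartier and a rational function $u$ with
polar divisor $nA-A_{\red}$. Along $A$, the equation $z^n-z=u$ becomes an
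Eisenstein equation after rescaling $z$. If it is also normal in codimension one
away from $A$, then the resulting cover $\pi\colon Y\to X$ satisfies
\begin{equation}\label{EquationIntro}
K_Y\sim\pi^*\bigl(K_X+(n-1)A\bigr).
\end{equation}
In characteristic $p$ with $p\mid n$, the equation is \'etale away from $A$, so
there is nothing to check. Two such covers, of degrees $p$ and $2p$, make the
canonical divisor Cartier because $1+2(p-1)-(2p-1)=0$
(Theorem \ref{TheoremPrime}). If the function field has characteristic zero, we
take $n=2$ and $L=-K_X$, and it is enough to add a suitable integer to a
nonconstant $u$ (Theorem \ref{TheoremZero}). These two theorems together give
Theorem \ref{TheoremMain}. They also give generic separability in (ii), as
anticipated in \cite[Remark 3.7]{Tavanfar}. The last section contains an
application to factoriality.

The ingredients have earlier sources. The case $n=2$ is Kawamata's double cover,
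written with an equation that remains separable modulo $2$. Artin--Schreier
covers of smooth surfaces and their canonical divisors were studied by Takeda
\cite{Takeda}, and the duality computation behind \eqref{EquationIntro} is a
form of Euler's lemma \cite[III, \S6]{Serre}. Realizing a given ideal class by a
quadratic extension is familiar in number theory \cite{Frohlich}. The use of a
derivation to exclude multiple zeros in Proposition \ref{PropositionZero} is the
classical idea behind Bertini theorems (compare \cite{Flenner}), and we prove the
little that we need. The contribution here is the way these are combined: the
choice of the poles of $u$, and the tower of degrees $p$ and $2p$.

\section{Finite covers with prescribed poles}

Throughout, $X$ is either the spectrum of a complete Noetherian local normal
domain or a normal (integral) projective variety over a field, and $K$ is its
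function field. If $\dim X\le1$, then $X$ is regular and is a quasi-Gorenstein
finite cover of itself. \emph{So we assume that $\dim X\ge2$.} The normalization
of $X$ in a finite separable extension of $K$ is finite over $X$, and is
therefore a scheme of the same kind as $X$.

Divisors are Weil divisors, and we write $L\approx L'$ when $L-L'$ is Cartier.
For a prime divisor $D$, we denote by $V_D$ the local ring at its generic point
and by $v_D$ the valuation. The polar divisor of $u\in K^\times$ is
$(u)_\infty$. If $\pi\colon Y\to X$ is a finite cover, then every prime divisor
$E$ of $Y$ lies over a prime divisor $D$ of $X$, and $\pi^*D=\sum_E v_E(t)E$,
where $t$ is a uniformizer of $V_D$ and $E$ runs over the prime divisors above
$D$. The additive map $\pi^*$ takes Cartier divisors to Cartier divisors.

We use two standard facts.
\begin{itemize}
\item \emph{Finite duality.} The canonical sheaf $\omega_X=\cO_X(K_X)$ is
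reflexive of rank one, and for a finite cover $\pi\colon Y\to X$ we have
$\pi_*\omega_Y\cong\sHom_X(\pi_*\cO_Y,\omega_X)$ as $\pi_*\cO_Y$-modules. See
\cite[\S5]{HerzogKunz} for the local case and \cite[5.68, 5.69]{KollarMori} for
the projective case.
\item \emph{Eisenstein's criterion.} Let $V$ be a discrete valuation ring and
let $g\in V[T]$ be monic, with all non-leading coefficients in the maximal ideal
and with a uniformizer as constant term. Then $g$ is irreducible over $\Frac V$,
and $V[T]/(g)$ is a discrete valuation ring
\cite[I, \S6, Proposition 17]{Serre}.
\end{itemize}

\begin{lemma}\label{LemmaPoles}
Let $n\ge2$, let $L$ be a divisor on $X$, and let $G$ be an effective divisor.
Then there are a nonzero divisor $A\ge G$ with $A\approx L$ and a function
$u\in K^\times$ with $(u)_\infty=nA-A_{\red}$.
\end{lemma}

\begin{proof}
Enlarging $G$, we may assume that it is nonzero and contains every component of
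$L$. Let $\mathcal{M}$ be an ample invertible sheaf (in the affine case,
$\mathcal{M}=\cO_X$). For $l\gg0$, the sheaf $\cO_X(-G)\otimes\mathcal{M}^{l}$
has a nonzero section, which gives an ample Cartier divisor $H\ge G$. Write
$\Sigma=H_{\red}=D_1+\dots+D_r$, and put $A=L+mH$ with $m\gg0$. Then $A\ge G$
and $A_{\red}=\Sigma$, and each of the $r$ sheaves
\[
\cO_X(nA-2\Sigma+D_i)\cong\cO_X(nL-2\Sigma+D_i)\otimes\cO_X(H)^{nm}
\]
is globally generated. Let $u_i\in K$ be a global section of the $i$-th sheaf
which generates its stalk at the generic point of $D_i$. If $A=\sum a_jD_j$,
then
\[
v_{D_i}(u_i)=1-na_i,\qquad v_{D_j}(u_i)\ge2-na_j\quad(j\ne i),
\]
and $u_i$ has no pole outside $\Sigma$. So $u=u_1+\dots+u_r$ has the required
polar divisor.
\end{proof}

\begin{proposition}\label{PropositionCover}
Let $n\ge2$, let $A\neq0$ be an effective divisor, and let $u\in K^\times$
satisfy $(u)_\infty=nA-A_{\red}$. Put $f=T^n-T-u$, and assume that
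\begin{equation}\label{EquationNormal}
V_D[T]/(f)\ \text{is normal for every prime divisor $D$ not contained in $A$.}
\end{equation}
Then $F=K[T]/(f)$ is a separable field extension of $K$ of degree $n$, and the
normalization $\pi\colon Y\to X$ of $X$ in $F$ satisfies
\[
K_Y\sim\pi^*\bigl(K_X+(n-1)A\bigr).
\]
\end{proposition}

\begin{proof}
Let $z\in F$ be the class of $T$. Fix a prime divisor $D$, let $t$ be a
uniformizer of $V=V_D$, and let $a\ge0$ be the coefficient of $D$ in $A$. The
element $w=t^az$ is a root of
\[
t^{na}f(T/t^a)=T^n-t^{(n-1)a}\,T-t^{na}u\in V[T].
\]
If $a>0$, then $v_D(t^{na}u)=1$, so this is an Eisenstein polynomial. Since
$A\ne0$, this happens for some $D$. Hence $f$ is irreducible, and it is
separable because $f'=nT^{n-1}-1\ne0$. For every $D$, the integral closure of
$V$ in $F$ is
\begin{equation}\label{EquationBasis}
B_D=V[w]=\bigoplus_{i=0}^{n-1}V\,t^{ia}z^i,
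\end{equation}
by Eisenstein's criterion if $a>0$ and by \eqref{EquationNormal} if $a=0$.

Let $\tau\colon F\to K$ be the coefficient of $z^{n-1}$ in the basis
$1,z,\dots,z^{n-1}$. Then $\sigma=t^{-(n-1)a}\tau$ is the coefficient of
$w^{n-1}$ in the basis $1,w,\dots,w^{n-1}$. The matrix
$\bigl(\sigma(w^{i+j})\bigr)_{0\le i,j<n}$ has entries in $V$, with zeros for
$i+j<n-1$ and ones for $i+j=n-1$. So it is invertible over $V$, which gives
\begin{equation}\label{EquationSelfDual}
\{y\in F:\sigma(yB_D)\subseteq V\}=B_D.
\end{equation}

The map $\tau$, which does not depend on $D$, is a basis of the $F$-vector space
$\Hom_K(F,K)$. By finite duality, it therefore identifies $\omega_Y$ with a
subsheaf $\cO_Y(K_Y)$ of the constant sheaf $F$. If $c$ is the coefficient of
$D$ in $K_X$, then by \eqref{EquationSelfDual} the stalk of $\pi_*\cO_Y(K_Y)$ at
the generic point of $D$ is
\[
\{y\in F:\tau(yB_D)\subseteq t^{-c}V\}=t^{-c-(n-1)a}B_D.
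\]
Thus each prime divisor $E$ above $D$ has coefficient
$v_E(t)\bigl(c+(n-1)a\bigr)$ in $K_Y$. This is the stated formula.
\end{proof}

\section{Quasi-Gorenstein finite cover: the prime characteristic case}

In this section $K$ has characteristic $p>0$.

\begin{proposition}\label{PropositionPrime}
Let $n$ be a positive multiple of $p$. For every divisor $L$ on $X$, there are
$A\approx L$ and $u$ satisfying the hypotheses of Proposition
\ref{PropositionCover}. In particular, $X$ has a generically separable finite
cover $\pi\colon Y\to X$ of degree $n$ with
$K_Y\approx\pi^*\bigl(K_X+(n-1)L\bigr)$.
\end{proposition}

\begin{proof}
Take $A$ and $u$ from Lemma \ref{LemmaPoles}, with $G=0$. If $D$ is not
contained in $A$, then $f\in V_D[T]$ and $f'=-1$. So $V_D[T]/(f)$ is \'etale
over $V_D$, and hence normal.
\end{proof}

\begin{theorem}\label{TheoremPrime}
If $K$ has characteristic $p>0$, then $X$ has a generically separable
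quasi-Gorenstein finite cover of degree $2p^2$. If $p=2$, it also has one of
degree $2$.
\end{theorem}

\begin{proof}
Proposition \ref{PropositionPrime} with $n=p$ and $L=2K_X$ gives
$\pi\colon Y\to X$ with
\[
K_Y\approx(2p-1)\,\pi^*K_X.
\]
Applying it to $Y$, with $n=2p$ and $L=-\pi^*K_X$, we get $\rho\colon Z\to Y$
with
\[
K_Z\approx\rho^*\bigl(K_Y-(2p-1)\,\pi^*K_X\bigr)\approx0.
\]
So $Z\to X$ is the desired cover. If $p=2$, a single application with $n=2$ and
$L=-K_X$ already suffices.
\end{proof}

\section{Quasi-Gorenstein finite cover: the characteristic zero case}

In this section $K$ has characteristic zero. This includes complete local rings
of mixed characteristic.

\begin{lemma}\label{LemmaDerivation}
There are a derivation $\partial$ of $K$, an element $x\in K$ with
$\partial x=1$, and a nonempty open set $U\subseteq X$ such that every local
ring of $U$ contains $\mathbb{Q}$ and is stable under $\partial$.
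\end{lemma}

\begin{proof}
Let $\Spec R$ be a nonempty affine open subset of $X$, equal to $X$ in the local
case. By Noether normalization or by Cohen's structure theorem
\cite[Theorem 29.4]{Matsumura}, $R$ is module-finite over a subring $P$ of the
form $k[x_1,\dots,x_d]$ or $C[[x_1,\dots,x_d]]$, where $k$ is a field and $C$ is
a field or a discrete valuation ring. We have $d\ge1$ because $\dim X\ge2$.
Put $x=x_1$. As $K$ is finite and separable over $\Frac P$, the derivation
$\partial/\partial x_1$ extends to a derivation $\partial$ of $K$.

Let $r_1,\dots,r_s$ generate $R$ as a $P$-module, and choose $0\ne h\in R$ with
$h\,\partial r_i\in R$ for all $i$. Then $\partial R\subseteq R[1/h]$, so by the
quotient rule $\partial$ preserves $R[1/h]$ and all its localizations. If $R$ is
local of mixed characteristic $(0,p)$, we also choose $h$ to be divisible by
$p$. In all cases $R[1/h]$ then contains $\mathbb{Q}$, and we take
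$U=\Spec R[1/h]$.
\end{proof}

\begin{proposition}\label{PropositionZero}
For every divisor $L$ on $X$, there are $A\approx L$ and $u$ satisfying the
hypotheses of Proposition \ref{PropositionCover} with $n=2$.
\end{proposition}

\begin{proof}
Let $\partial$, $x$ and $U$ be as in Lemma \ref{LemmaDerivation}. Choose a
divisor $G\ge2(x)_\infty$ containing the finitely many prime divisors that do
not meet $U$, and take $A$ and $u$ from Lemma \ref{LemmaPoles} with $n=2$. If
$D$ has coefficient $a\ge1$ in $A$, then
$v_D(x)\ge-a/2>1-2a=v_D(u)$, and $x$ has no pole outside $A$. So adding $x$ or
an integer to $u$ does not change $(u)_\infty$. Replacing $u$ by $u+x$ if
necessary, we may assume that $\partial u\ne0$.

If $D$ is not contained in $A$, then $V_D$ contains $u$ and $\mathbb{Q}$, and is
stable under $\partial$. Let $\mathcal{S}$ be the finite set of such $D$ with
$v_D(\partial u)>0$. For each $D\in\mathcal{S}$, at most one integer $\lambda$
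makes $1+4(u+\lambda)$ a non-unit of $V_D$, because nonzero integers are units
there. Adding an integer to $u$ does not change $\partial u$, so we may assume
that
\[
\delta=1+4u\quad\text{is a unit of $V_D$ for every $D\in\mathcal{S}$.}
\]

Now let $D$ be any prime divisor not contained in $A$, and let $t$ be a
uniformizer of $V_D$. If $\delta=t^2y$ with $y\in V_D$, then
\[
4\,\partial u=\partial\delta=2ty\,\partial t+t^2\partial y\in tV_D.
\]
So $D\in\mathcal{S}$ and $\delta$ is a unit of $V_D$, which is absurd. Hence
$v_D(\delta)\in\{0,1\}$. The substitution $W=2T-1$ gives
\[
V_D[T]/(T^2-T-u)\cong V_D[W]/(W^2-\delta).
\]
This ring is \'etale over $V_D$ if $v_D(\delta)=0$, and it is a discrete
valuation ring by Eisenstein's criterion if $v_D(\delta)=1$. This proves
\eqref{EquationNormal}.
\end{proof}

\begin{theorem}\label{TheoremZero}
If $K$ has characteristic zero, then $X$ has a generically separable
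quasi-Gorenstein finite cover of degree $2$.
\end{theorem}

\begin{proof}
Apply Propositions \ref{PropositionZero} and \ref{PropositionCover} with
$L=-K_X$. Then $K_Y\sim\pi^*(K_X+A)$, and $K_X+A$ is Cartier.
\end{proof}

The proof of Theorem \ref{TheoremMain} is now complete.

\begin{remark}
Mixed characteristic $(0,2)$ needs no separate treatment. The prime divisors on
which $2$ vanishes do not meet $U$, so they are components of $A$. Along them,
normality comes from Eisenstein's criterion, which holds in every
characteristic.
\end{remark}

\begin{remark}
The normalization of a complete Noetherian local domain is module-finite, by
Nagata's theorem, and is again a complete local domain. So every complete
Noetherian local domain, normal or not, has a module-finite extension which is a
complete local normal quasi-Gorenstein domain.
\end{remark}

\section{An application of Proposition \ref{PropositionCover}}

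Roberts \cite{Roberts} showed that the integral closure of a factorial local
domain in an abelian extension of degree prime to the residual characteristic is
a free module. A converse for complete local rings is given in
\cite[Corollary 4.1]{Tavanfar}, when the residue field is infinite and of
characteristic different from $2$. The question whether freeness of all abelian
extensions forces factoriality in residual characteristic $2$ is raised in
\cite[Remark 4.4]{Tavanfar}. Our covers answer it for complete local rings, with
no condition on the residue field.

\begin{corollary}
Let $R$ be a complete Noetherian local normal domain with fraction field $K$.
Put $n=p$ if $K$ has characteristic $p>0$, and $n=2$ otherwise. If the integral
closure of $R$ in every cyclic extension of $K$ of degree $n$ is a free
$R$-module, then $R$ is factorial.
\end{corollary}

\begin{proof}
We may assume that $\dim R\ge2$. Let $L$ be a divisor on $X=\Spec R$, and choose
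$A\approx L$ and $u$ by Proposition \ref{PropositionPrime} or
\ref{PropositionZero}. The field $F=K(z)$ of Proposition \ref{PropositionCover}
is a separable quadratic extension or an Artin--Schreier extension, so it is
cyclic of degree $n$. The integral closure $S$ of $R$ in $F$ is the intersection
of its localizations at height one primes, and so \eqref{EquationBasis} gives
\[
S=\bigcap_DB_D=\bigoplus_{i=0}^{n-1}\Gamma\bigl(X,\cO_X(-iA)\bigr)\,z^i.
\]
Since $S$ is free and $R$ is local, the summand
$\Gamma\bigl(X,\cO_X(-A)\bigr)$ is free. Therefore $A$ is Cartier, and so is
$L$. As $R$ is local, $L$ is principal.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Flenner} H. Flenner, \emph{Die S\"atze von Bertini f\"ur lokale Ringe},
Math. Ann. \textbf{229} (1977), 97--111.

\bibitem{Frohlich} A. Fr\"ohlich, \emph{The discriminants of relative extensions
and the existence of integral bases}, Mathematika \textbf{7} (1960), 15--22.

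\bibitem{Griffith} P. Griffith, \emph{Some results in local rings on
ramification in low codimension}, J. Algebra \textbf{137} (1991), 473--490.

\bibitem{HerzogKunz} J. Herzog and E. Kunz (eds.), \emph{Der kanonische Modul
eines Cohen--Macaulay-Rings}, Lecture Notes in Math. 238, Springer, 1971.

\bibitem{Kawamata} Y. Kawamata, \emph{Crepant blowing-up of $3$-dimensional
canonical singularities and its application to degenerations of surfaces},
Ann. of Math. (2) \textbf{127} (1988), 93--163.

\bibitem{KollarMori} J. Koll\'ar and S. Mori, \emph{Birational geometry of
algebraic varieties}, Cambridge Tracts in Math. 134, Cambridge Univ. Press,
1998.

\bibitem{Matsumura} H. Matsumura, \emph{Commutative ring theory}, Cambridge
Stud. Adv. Math. 8, Cambridge Univ. Press, 1986.

\bibitem{OchiaiShimomoto} T. Ochiai and K. Shimomoto, \emph{Bertini theorem for
normality on local rings in mixed characteristic (applications to characteristic
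ideals)}, Nagoya Math. J. \textbf{218} (2015), 125--173.

\bibitem{Roberts} P. Roberts, \emph{Abelian extensions of regular local rings},
Proc. Amer. Math. Soc. \textbf{78} (1980), 307--310.

\bibitem{Serre} J.-P. Serre, \emph{Local fields}, Grad. Texts in Math. 67,
Springer, 1979.

\bibitem{ShimomotoTavanfar} K. Shimomoto and E. Tavanfar, \emph{On local rings
without small Cohen--Macaulay algebras in mixed characteristic},
arXiv:2109.12700.

\bibitem{Takeda} Y. Takeda, \emph{Artin--Schreier coverings of algebraic
surfaces}, J. Math. Soc. Japan \textbf{41} (1989), 415--435.

\bibitem{Tavanfar} E. Tavanfar, \emph{Quasi-Gorenstein (normal) finite covers in
arbitrary characteristic}, arXiv:2410.15149.

\end{thebibliography}

\end{document}
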